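\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wand}{\mathbin{{-}\!{*}}}
\newcommand{\df}{=_{\mathrm{def}}}
\newcommand{\CW}{\mathrm{CW}^\omega}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\Proof}{{\em Proof.}\ }

\begin{document}

\title{Completeness of Cyclic Proofs for Symbolic Heaps\\
with Cohesive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
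Complete cyclic proof systems for symbolic heaps are known when the inductive
definitions on both sides of an entailment are progressing, connected, and
established. This paper gives a cyclic proof system that needs neither progress
nor connectivity. It is complete when the succedent satisfies a decidable
condition, called cohesion, and either one side has no dangling pointers or the
disequalities of the succedent are restricted. Cohesion cannot be weakened: the
cohesive predicates form the largest class of succedents that is closed under
labelling cells and forming lists with owner pointers, and has a complete proof
system for antecedents without dangling pointers. The resulting decision
procedure takes double-exponential time on the established and safe classes,
and the problem for all cohesive succedents is 4EXPTIME-complete.
\end{abstract}

\section{Introduction}

Verification tools based on separation logic \cite{Reynolds} reduce the
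correctness of programs to entailments between symbolic heaps. Cyclic proofs
\cite{BDP} are a natural way to prove such entailments when they contain
inductive predicates. For arbitrary inductive definitions validity is
undecidable \cite{AGHKO}, so some condition is needed for completeness.

Tatsuta, Nakazawa, and Kimura \cite{TNK} gave a complete cyclic proof system and
a nondeterministic double-exponential decision procedure. In their class each
clause allocates its first argument, and its existential variables are stored in
that cell and are exactly the roots of its predicate atoms. Echenim and Peltier
\cite{EP} extended completeness to all progressing, connected, and established
definitions in the sense of \cite{IRS}. Validity for that class is
2EXPTIME-complete \cite{MPZ,EIPhard}. The same complexity is known for the
restricted and the safe entailments \cite{EIPrestr,EIPsafe}. All these classes
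require progress on both sides and a form of connectivity on the right.

Our contribution is to determine how far these conditions can be removed. We
call a predicate {\em cohesive} if every division of a model into two parts with
few addresses referenced across the division can be realized by cutting few
edges of the derivation tree. We define a cyclic proof system $\CW$, sound for
arbitrary definitions, and prove the following.

(A) $\CW$ is complete for all {\em tame} entailments with a cohesive succedent
(Theorem \ref{th:complete}). An entailment is tame, for example, if one of its
sides is established. In particular, if the succedent is cohesive and
established, the definitions in the antecedent may be arbitrary. The theorem
covers all the classes of entailments above. Tameness cannot simply be dropped,
since entailment for progressing and connected definitions, which are cohesive,
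is undecidable \cite{EIPundec}.

(B) Cohesion is necessary (Theorem \ref{th:nec}). If a predicate without garbage
is not cohesive, then its cells can be labelled so that no effective sound proof
system is complete for it, even for antecedents without dangling pointers. For
an arbitrary non-cohesive predicate the same holds after forming a list of its
instances.

(C) Cohesion is decidable in exponential time (Theorem \ref{th:loop}). Validity
is in 2EXPTIME when the constant of cohesion is polynomial, as it is for the
classes above, and it is 4EXPTIME-complete in general (Theorem \ref{th:4exp}).

Our main ideas are as follows.
(1) We unfold only the antecedent, and never look for a common root of the two
sides. A part of the heap is described by the fragments of a derivation of the
succedent that it contains.
(2) We choose these fragments by minimum cuts. Submodularity makes the choices
for different parts compatible.
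(3) We show that cohesion fails exactly when some loop of a derivation builds
two unconnected parts of the heap at once.
(4) An antecedent can shift these two parts against each other, and this
simulates a counter machine.

Several ingredients come from earlier work. The rule $(*)$ for disjunctive
succedents, and wands as descriptions of partial unfoldings, are taken from
\cite{TNK}. Quantified products of wands, and types as sets of such formulas,
follow Matheja, Pagel, and Zuleger \cite{MPZ}. The use of most general models
under a restriction on disequalities follows \cite{EIPrestr}. Idea (3) is an
analogue of connected iteration for traces \cite{Och} and of the loop condition
for message sequence charts \cite{AY}. A different approach \cite{BPPS} tries to
transform given definitions into the class of \cite{IRS}. Regular and
tree-verifiable graph grammars \cite{Cour,CIZ} give other sufficient conditions
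for decidable inclusion. They allow a restricted form of unbounded parallel
composition, which our theorem does not cover.

Section 2 defines symbolic heaps and cohesion. Section 3 extends the language.
Section 4 defines $\CW$, and Section 5 proves it sound. Sections 6 and 7 study
types. Section 8 proves completeness and gives the decision algorithm. Section 9
characterizes cohesion by loops. Section 10 shows that cohesion is necessary.
Section 11 determines the complexity, and Section 12 concludes.

\section{Symbolic Heaps with Inductive Definitions}

This section fixes the language and its semantics, and defines our two
conditions.

\subsection{Language}

Terms are variables and $\nil$. Cells have a given number $\kappa\ge1$ of
fields. {\em Atoms} $\alpha,\beta$ have the form $t\mapsto(t_1,\ldots,t_\kappa)$
or $P(\vec t)$. We write $\Pi$ for a conjunction of equalities and
disequalities, and $\Sigma$ for a $*$-conjunction of atoms. Both may be empty,
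and the empty $\Sigma$ is $\emp$. A {\em symbolic heap} is a formula
$\exists\vec z(\Pi\land\Sigma)$. An inductive definition is
$P(\vec x)\df\bigvee_i\phi_i$, where the {\em clauses} $\phi_i$ are arbitrary
symbolic heaps with free variables in $\vec x$. By a predicate we mean a symbol
together with the definitions on which it depends.

An entailment is $A\vdash B_1,\ldots,B_m$ for symbolic heaps $A,B_i$. We name its
sides by new symbols $L(\vec x)\df A$ and $R(\vec x)\df\bigvee_iB_i$, and
identify it with $L(\vec x)\vdash R(\vec x)$. Throughout, $n$ is the size of the
input, including the definitions. It bounds the numbers of variables and atoms
in a clause, and the number of terms in an atom.

For finite sets of terms, $(\ne X)$ says that distinct members of $X$ have
distinct values, and $(X\ne Y)$ is the conjunction of $t\ne u$ for $t\in X$ and
$u\in Y$. We identify formulas up to renaming of bound variables and the
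commutative monoid laws of $*$, and we identify $\emp\wand\alpha$ with $\alpha$.

\subsection{Semantics}

We use the standard semantics, as in \cite{TNK}. Values are natural numbers,
$\nil$ denotes $0$, and a heap is a finite map from positive numbers to
$\kappa$-tuples of values. The formula $t{\downarrow}$ says that the value of $t$
is in the domain of the heap, and $t{\uparrow}$ is its negation. For sets of
terms they are read conjunctively. The connective $\wand$ is the ordinary magic
wand. A succedent is read as a disjunction.

\begin{Def}\rm
A {\em derivation} is a finite tree labelled by atoms whose arguments are
values. A node labelled $a\mapsto(\vec b)$ is a leaf, called a {\em cell} with
{\em address} $a$. A node labelled $P(\vec a)$ carries a clause
$\exists\vec z(\Pi\land\Sigma)$ of $P(\vec x)$ and a valuation of
$\vec x\vec z$ that sends $\vec x$ to $\vec a$ and satisfies $\Pi$. Its children
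are labelled by the instantiated atoms of $\Sigma$. The addresses of the cells
are nonzero and pairwise distinct.
\end{Def}

Thus $s,h\models P(\vec t)$ iff the cells of some derivation with root
$P(s(\vec t))$ form $h$. The atom of an edge is the atom of its lower end. A
node counts as lying below itself.

A nonzero value {\em occurs} at a node if it is in its atom or in the range of
its valuation. Join the nodes where $a$ occurs by the edges whose atom contains
$a$. The resulting connected sets are the {\em components} of $a$. Replacing $a$
by an unused nonzero value throughout one component gives a derivation again.

\subsection{Cohesion and Tameness}

For a set $N$ of nodes of a derivation, $\delta(N)$ is the number of edges with
exactly one end in $N$. For a set $S$ of cells, $\cut(S)$ is the minimum of
$\delta(N)$ over the sets $N$ whose cells are exactly $S$. Equivalently, it is
the least number of edges whose removal separates $S$ from the other cells. The
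{\em boundary} $\partial S$ is the set of addresses $a$ such that the cell at
$a$ and some cell storing $a$ are on different sides of $S$.

\begin{Def}\rm
A predicate $R$ is {\em $c$-cohesive}, where $c\ge1$, if
\[
\cut(S)\le c\,(|\partial S|+1)
\]
for every set $S$ of cells in every derivation with root predicate $R$. It is
{\em cohesive} if it is $c$-cohesive for some $c$.
\end{Def}

\begin{Prop}\label{prop:local}
Suppose that the following hold in every derivation of $R$. Each predicate node
other than the root either has no children, or has exactly one cell among its
children, called its own cell. If a node and its child both own cells, then one
of these cells points to the other, or one of their addresses is an argument of
the root. Then $R$ is $(n+1)^2$-cohesive.
\end{Prop}

\Proof
Put each owner on the side of its cell, and each childless predicate node on the
side of its parent. A crossing edge is at the root, or at the owner of a cell
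whose address is in $\partial S$ or is an argument of the root. There are at most
$n+(n+1)(|\partial S|+n)$ such edges.
$\Box$

This covers the succedents of \cite{TNK,IRS,EIPrestr,EIPsafe}, also with empty
base cases. It also covers
\begin{align*}
&\mathrm{RList}(x,y)\df x\mapsto(y)\lor\exists z(\mathrm{RList}(x,z)*z\mapsto(y)),\\
&\mathrm{Up}(p)\df\emp\lor\exists x(x\mapsto(p)*\mathrm{Up}(x)*\mathrm{Up}(x)).
\end{align*}
The second describes trees with parent pointers only, whose cells are not
reachable from the argument. A predicate that builds two separate lists in step
is not cohesive: take one of the lists as $S$.

\begin{Def}\rm
A value in a derivation is {\em global} if it is $0$ or an argument of the root.
It is {\em dangling} if it is stored in a cell but is neither global nor an
address. A predicate is {\em closed} if its derivations have no dangling values.

A derivation is {\em tame} if, whenever a disequality of one of its clause
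instances has a dangling side, the other side is global. An entailment
$L(\vec x)\vdash R(\vec x)$ is {\em tame} if every common model of its two sides
has a tame derivation of $R(\vec x)$.
\end{Def}

The dangling values depend only on the model. Hence an entailment is tame if $L$
is closed or $R$ is closed. A predicate is closed if it is established, that is,
if all existential variables of the clauses it uses are eventually allocated. An
entailment is also tame if every disequality used by $R$ has a side that is
always global, which is the restriction in \cite{EIPrestr,EIPsafe}.

\section{Language Extension}

This section introduces formulas that describe fragments of a derivation. Let
$G\subseteq X$ be finite sets of terms with $\nil\in G$. The set $G$ will contain
the global terms, and we leave it implicit in the notation.

\begin{Def}\rm
A {\em summary} over $X$ is a formula
\begin{align*}
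\sm{Z,D;Y,E;W}\ \equiv\ \exists Z\bigl(&(Z\ne G)\land D{\downarrow}\land(\ne D)\land{}\\
&\forall Y((Y\ne G)\land E{\uparrow}\land(\ne E)\to W)\bigr).
\end{align*}
Here $X,Y,Z$ are disjoint, $D\subseteq X\cup Z$, and
$E\subseteq(X\cup Y\cup Z)-D$. The formula $W$ is a $*$-conjunction of formulas
$\true$ and $\Sigma\wand\alpha$ with terms in $X\cup Y\cup Z$. A {\em product}
over $X$ is a $*$-conjunction of summaries over $X$, atoms with terms in $X$, and
copies of $\false$.
\end{Def}

A summary guarantees that $D$ is allocated here, and assumes that $E$ is not.

\begin{Def}\rm
The {\em steps} $F\to_XF'$ between products over $X$ are the following, where
$\Phi_i\equiv\sm{Z_i,D_i;Y_i,E_i;W_i}$.
\begin{description}
\item[(Unit)] $\emp\to_X\sm{\emptyset,\emptyset;\emptyset,\emptyset;\emp}$.
\item[(Cell)] $t\mapsto(\vec u)\to_X\sm{\emptyset,\{t\};\emptyset,\emptyset;t\mapsto(\vec u)}$.
\item[(Clause)] $\emp\to_X\sm{\emptyset,\emptyset;Y,E;\Sigma\theta\wand P(\vec x\theta)}$.
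Here $\exists\vec z(\Pi\land\Sigma)$ is a clause of $P(\vec x)$, and $\theta$ maps
$\vec x\vec z$ to $X\cup Y$. Each equality of $\Pi\theta$ has identical sides.
Each disequality has different sides, of which one is in $G$ or both are in $E$.
\item[(Join)] $\Phi_1*\Phi_2\to_X\sm{Z,D;(Y_1\cup Y_2)-Z,(E_1\cup E_2)-D;W_1*W_2}$,
where $Z_1\cap Z_2=\emptyset$, $Z=Z_1\cup Z_2$, and $D=D_1\cup D_2$.
\item[(Plug)] In $W$, replace $(\Sigma\wand\alpha)*((\alpha*\Sigma')\wand\beta)$
by $(\Sigma*\Sigma')\wand\beta$.
\item[(Inst)] Remove a variable from $Y$ and replace it by some $x\in X-G$ that
does not occur in the summary.
\item[(Hide)] Replace some $x\in X-G$ throughout a summary by a fresh variable,
and add this variable to $Z$.
\item[(Relax)] Add a member of $X-D$ to $E$, or replace $W$ by $\true$.
\item[(Drop)] Take a variable of $Y\cup(Z-E)$ that does not occur in $W$, and
remove it from $Z,D,Y,E$.
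\item[(Done)] $\sm{\emptyset,D;\emptyset,\emptyset;\alpha}\to_X\alpha$.
\item[(Clash)] $\nil\mapsto(\vec u)\to_X\false$, and
$\Phi_1*\Phi_2\to_X\false$ if $D_1\cap D_2\cap X\ne\emptyset$.
\item[(False)] $\false*F\to_XF'$.
\end{description}
\end{Def}

In (Join), a variable of $Y_1$ may have the same name as one of $Z_2$, and
symmetrically. In this way one summary instantiates the other.

\section{System $\CW$}

This section defines the proof system. A sequent $J$ has the form
$\Pi\land\Sigma\vdash\Delta$, where $\Delta$ is a finite set of formulas.

\subsection{Inference Rules}

\begin{description}
\item[(Id)] Infer $\Pi\land\Sigma\vdash\Sigma$.
\item[(Unsat)] Infer $\Pi\land\Sigma\vdash\Delta$ if the pure formula $\Pi$ is
unsatisfiable.
\item[(Weak)] From $\Pi'\land\Sigma\vdash\Delta'$ infer
$\Pi\land\Sigma\vdash\Delta$, if $\Pi$ implies $\Pi'$ and $\Delta'\subseteq\Delta$.
\item[(Subst)] From $J$ infer $J\theta$.
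\item[(Case)] From $(\Pi\land\Sigma\vdash\Delta)[x:=t]$ and
$x\ne t\land\Pi\land\Sigma\vdash\Delta$ infer $\Pi\land\Sigma\vdash\Delta$.
\item[(Pred L)] From $\Pi\land\Pi_i\land\Sigma_i\vdash\Delta$ for all clauses
$\exists\vec z_i(\Pi_i\land\Sigma_i)$ of $P(\vec t)$, with $\vec z_i$ fresh, infer
$\Pi\land P(\vec t)\vdash\Delta$.
\item[(Right)] From $\Pi\land\Sigma\vdash\Delta,F*F''$ infer
$\Pi\land\Sigma\vdash\Delta,F'*F''$, if $F\to_XF'$ and $\Pi$ contains $(\ne X)$.
\item[$(*)$] For $m\ge1$, infer
\[
\Pi\land\alpha_1*\cdots*\alpha_m\vdash\{F_{i1}*\cdots*F_{im}\mid1\le i\le r\}
\]
from a set of premises such that, for every
$f:\{1,\ldots,r\}\to\{1,\ldots,m\}$, there is $j$ for which
$\Pi\land\alpha_j\vdash\{F_{ij}\mid f(i)=j\}$ is a premise.
\end{description}

There is no cut rule, and no new inductive predicates are introduced by the rules.

\subsection{Proofs in $\CW$}

\begin{Def}\rm
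A {\em cyclic proof} is a finite directed graph labelled by sequents, in which
each node is the conclusion of a rule whose premises are its successors, and
every cycle passes through (Pred L).
\end{Def}

Unravelling the graph gives the usual tree with buds and companions.

\section{Soundness of $\CW$}

This section proves soundness for arbitrary inductive definitions.

\begin{Lemma}\label{lem:step}
If $F\to_XF'$, then $(\ne X)\land F\models F'$.
\end{Lemma}

\Proof
For (Clause), $\Pi\theta$ follows from $(\ne X)$, $(Y\ne G)$, and $(\ne E)$. So
every heap satisfying $\Sigma\theta$ satisfies $P(\vec x\theta)$.

For (Join), let $h=h_1+h_2$ and $s,h_i\models\Phi_i$, and extend $s$ by witnesses
for $Z_1$ and $Z_2$. Since $h_1,h_2$ are disjoint, $D{\downarrow}$ and $(\ne D)$
hold in $h$. Let $Y,E$ be the sets in the resulting summary, and take values for
$Y$ that satisfy its assumptions. Since $Y_1\subseteq Y\cup Z_2$, we have
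$(Y_1\ne G)$. Also $E_1\subseteq E\cup D_2$. The values of $E$ are distinct and
outside the domain of $h$, and those of $D_2$ are distinct and in the domain of
$h_2$. So $E_1{\uparrow}$ and $(\ne E_1)$ hold in $h_1$, and hence $W_1$ holds in
$h_1$. Symmetrically $W_2$ holds in $h_2$.

(Inst) and (Hide) are sound because $(\ne X)$ implies $(\{x\}\ne G)$. For (Drop)
of $y\in Y$, instantiate $y$ by a value outside the domain of the heap and
different from the values of the other terms. (Drop) of a variable of $Z-E$ only
removes conjuncts. (Plug) is composition of wands. The other steps are immediate.
$\Box$

\begin{Th}[Soundness]\label{th:sound}
Every sequent in a cyclic proof is valid.
\end{Th}

\Proof
Let the weight of a countermodel be the least total size of derivations of the
antecedent atoms whose cells together form its heap. We claim that a
countermodel of a conclusion gives a countermodel of some premise with no larger
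weight, and with smaller weight for (Pred L).

For (Right), use Lemma \ref{lem:step}. For $(*)$, split the heap into
$h_1+\cdots+h_m$ according to derivations of least total size. For each $i$
choose $f(i)$ such that $F_{i,f(i)}$ fails in $h_{f(i)}$. The premise supplied
for $f$ is then refuted by the corresponding $h_j$. For (Pred L), remove the root
of the derivation. The other rules are immediate.

A countermodel therefore gives an infinite path in the proof. The path meets
(Pred L) infinitely often, so the weights decrease infinitely often, a
contradiction.
$\Box$

\section{Types}

This section assigns a finite type to each unfolding of an antecedent, and
builds cyclic proofs from types. Fix $G$ and a number $K$, to be chosen in
Section 7.

A product is {\em small} if it has at most $K$ symbols, with summaries written
as tuples. Let $\Rightarrow_X$ be the least preorder on small products over $X$
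that contains the steps between them, and such that $F\Rightarrow_XF'$ implies
$F*F''\Rightarrow_XF'*F''$ when both are small. If $F\Rightarrow_XF'$, then
repeated use of (Right) turns the disjunct $F$ into $F'$ under $(\ne X)$.

\begin{Def}\rm
For an atom $\alpha$, let $X(\alpha)$ consist of $G$ and the terms of $\alpha$.
Let $\exists\vec z(\Pi\land\Sigma)$ be a clause of a predicate atom $\alpha$.
Substitute members of $X(\alpha)$ or fresh variables, not necessarily distinct,
for $\vec z$. If $\Pi$ becomes true when distinct terms are read as distinct
values, the resulting instance $\alpha_1*\cdots*\alpha_m$ of $\Sigma$ is an
{\em expansion} of $\alpha$. It {\em introduces} the fresh variables used. We
write $X'$ for $X(\alpha)$ together with them.

An {\em unfolding} of $\alpha$ is a finite tree obtained by expanding until no
predicate atom is left unexpanded, with different variables introduced at
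different nodes. It is {\em consistent} if the addresses of its cells are
distinct terms other than $\nil$.
\end{Def}

\begin{Def}\rm
The {\em type} $\tau(U)$ of an unfolding $U$ of $\alpha$ is the following set of
small products $F$ over $X(\alpha)$. If $\alpha$ is a cell, then $F\in\tau(U)$ iff
$\alpha\Rightarrow_{X(\alpha)}F$. Otherwise let $U_1,\ldots,U_m$ be the immediate
subtrees. Then $F\in\tau(U)$ iff $F_1*\cdots*F_m\Rightarrow_{X'}F$ for some
$F_j\in\tau(U_j)$.

A sequent $(\ne X(\alpha))\land\alpha\vdash\Delta$ is {\em good} if $\Delta$ is a
set of small products over $X(\alpha)$ that meets the type of every unfolding of
$\alpha$.
\end{Def}

\begin{Lemma}\label{lem:good}
Every good sequent has a cyclic proof.
\end{Lemma}

\Proof
If $\alpha$ is a cell, use (Id), (Right), and (Weak).

Otherwise apply (Pred L) backwards, and compare each new variable with the
earlier terms by (Case). After (Unsat) and (Weak), the remaining goals have the
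form $(\ne X')\land\alpha_1*\cdots*\alpha_m\vdash\Delta$ for expansions of
$\alpha$. If $m=0$, then $\emp\Rightarrow_{X'}F$ for some $F\in\Delta$, and we
finish as for a cell.

Let $m\ge1$. List all tuples $(F_{i1},\ldots,F_{im})$, with $F_{ij}$ over
$X(\alpha_j)$, such that $F_{i1}*\cdots*F_{im}\Rightarrow_{X'}F$ for some
$F\in\Delta$. By (Right) and (Weak) it suffices to prove the disjunction of their
products. We apply $(*)$. Given $f$, put $\Delta_j=\{F_{ij}\mid f(i)=j\}$. We claim
that $(\ne X(\alpha_j))\land\alpha_j\vdash\Delta_j$ is good for some $j$.

If not, choose unfoldings $U_j$ of $\alpha_j$ with
$\tau(U_j)\cap\Delta_j=\emptyset$. After renaming their introduced variables
apart, they form an unfolding of $\alpha$. Its type meets $\Delta$, so there is
$i$ with $F_{ij}\in\tau(U_j)$ for all $j$. Taking $j=f(i)$ gives a contradiction.

Thus every good sequent has a finite proof from good sequents, with (Pred L) on
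each path to an assumption. There are finitely many good sequents up to renaming
of variables outside $G$. Linking these finite proofs by (Subst) gives a cyclic
proof.
$\Box$

\begin{Lemma}\label{lem:incons}
If $K$ is at least a suitable multiple of $n^2$ and $|G|\le n+1$, then the type of
an inconsistent unfolding of $\alpha$ contains every small product over
$X(\alpha)$.
\end{Lemma}

\Proof
We show by induction that $\tau(U)$ contains $\false$ if $U$ is inconsistent, and
contains $\sm{\emptyset,D;\emptyset,\emptyset;\true}$ otherwise, where $D$ is the
set of addresses of $U$ in $X(\alpha)$. The lemma then follows by (False).

For a cell, use (Clash), or (Cell) and (Relax). If an immediate subtree is
inconsistent, use (False). If all are consistent and $U_i,U_j$ share an address,
this address is introduced in neither. So it is in $X(\alpha_i)\cap X(\alpha_j)$,
and we use (Clash) and (False). In the remaining case use (Unit), (Join), (Relax),
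(Hide), and (Drop).
$\Box$

\section{Types of Valid Entailments}

This section shows that types detect a cohesive succedent. It is the central
part of the completeness proof.

\subsection{Compatible Cuts}

Fix a derivation. Call $N$ {\em optimal} for $S$ if its cells are exactly $S$ and
$\delta(N)=\cut(S)$.

\begin{Lemma}\label{lem:cuts}
Each set $S$ of cells has a least optimal set $N(S)$. If $S\subseteq S'$, then
$N(S)\subseteq N(S')$. If $S,S'$ are disjoint, so are $N(S),N(S')$.
\end{Lemma}

\Proof
Checking each edge gives
$\delta(N\cap N')+\delta(N\cup N')\le\delta(N)+\delta(N')$. Let $N,N'$ be optimal
for $S\subseteq S'$. Then $N\cap N'$ has cells $S$ and $N\cup N'$ has cells $S'$,
so both are optimal. For $S=S'$ this gives the least optimal set. In general it
shows that $N(S)$ is contained in every optimal set for a superset of $S$. If
$S,S'$ are disjoint, apply this to the complement of $N(S')$, which is optimal for
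the complement of $S'$.
$\Box$

\subsection{Summaries of Parts}

Identify terms with values by a bijection sending $\nil$ to $0$. A consistent
unfolding is then a derivation. Let $G$ consist of $\nil$ and the terms $\vec g$.
For the rest of this section, fix a consistent unfolding $U$ of $L(\vec g)$ and a
tame derivation $T$ of $R(\vec g)$ with the same cells.

Whenever a component of a non-global value in $T$ contains no cell, replace the
value there by a {\em new} one, occurring nowhere else in $T$ or $U$. This changes
neither the root nor the cells. Call the new values and the non-global addresses
{\em firm}. By tameness, each disequality in $T$ now has a global side or two
firm sides.

Let $N$ be a set of nodes of $T$. For each connected component of $N$ form the
wand $\Sigma\wand\alpha$, where $\alpha$ is the atom of its top node, and $\Sigma$
lists the atoms of the children of its nodes that are outside $N$. Let $W(N)$ be
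the $*$-conjunction of these wands. The number $w(N)$ of atoms in $W(N)$ is at
most $\delta(N)+1$. Let $\addr(N)$ be the set of addresses of the cells in $N$.

\begin{Def}\rm
A {\em part} over $X$ is a pair $(I,N)$, where $I$ is a set of variables of $U$
disjoint from $X$, every cell containing a member of $I$ is in $N$, and
$\addr(N)\subseteq X\cup I$. Let $V$ consist of $X$ and the terms of $W(N)$. Define
\[
\Sum_X(I,N)\equiv\sm{V\cap I,\ V\cap\addr(N);\ V-(X\cup I),\ E;\ W(N)},
\]
where $E$ is the set of firm members of $V-\addr(N)$.
\end{Def}

A firm member of $I$ is not new, so it is an address, and its cell is in $N$.
Hence $E\cap I=\emptyset$. In the next two lemmas $K$ is assumed large enough for
the products in their proofs. We bound these afterwards.

\begin{Lemma}\label{lem:join}
Let $(I_1,N_1)$ and $(I_2,N_2)$ be parts over $X$ with $I_1\cap I_2=\emptyset$ and
$N_1\cap N_2=\emptyset$. Then
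\[
\Sum_X(I_1,N_1)*\Sum_X(I_2,N_2)\Rightarrow_X\Sum_X(I_1\cup I_2,N_1\cup N_2).
\]
\end{Lemma}

\Proof
Let $V_1,V_2$ be the sets $V$ for the two parts. We first show
$V_1\cap I_2\subseteq V_2$. A value $y\in V_1\cap I_2$ occurs at a node of $N_1$.
It is neither global nor new, so its component there contains a cell, and this
cell is in $N_2$. The component therefore contains an edge with exactly one end
in $N_2$. The atom of this edge contains $y$ and appears in $W(N_2)$.

Since $\addr(N_2)\subseteq X\cup I_2$, we also have
$V_1\cap\addr(N_2)\subseteq V_2$. The symmetric inclusions hold as well. Hence
(Join) yields the required summary, except that it has $V_1\cup V_2$ in place of
$V$, and $W(N_1)*W(N_2)$ in place of $W(N_1\cup N_2)$. Apply (Plug) once for each
edge between $N_1$ and $N_2$. Then apply (Drop) to the bound variables that have
disappeared from the wands.
$\Box$

\begin{Lemma}\label{lem:emp}
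If $M$ contains no cell, then $\emp\Rightarrow_X\Sum_X(\emptyset,M)$. This uses
only node sets $M'$ with $w(M')\le w(M)+n$, and at most two summaries in a product.
\end{Lemma}

\Proof
By induction on $|M|$. If $M$ is empty, use (Unit) and (Relax). For a single node,
use (Clause) with its valuation, taking as $E$ all firm values that are in $X$ or
occur at the node, and then use (Drop).

If $M$ is disconnected, divide its components into two nonempty groups and apply
the induction hypothesis and Lemma \ref{lem:join}. If $M$ is connected with top
node $r$, every component $M_i$ of $M-\{r\}$ has $w(M_i)\le w(M)$. Start with
$\{r\}$ and join the sets $M_i$ one at a time. Each intermediate union has at most
$w(M)+n$ atoms in its wand.
$\Box$

\begin{Lemma}\label{lem:key}
There is $K=O(cn^4)$, depending only on $c$ and $n$, such that
$R(\vec g)\in\tau(U)$ whenever $R$ is $c$-cohesive.
\end{Lemma}

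\Proof
For a node $v$ of $U$ with atom $\alpha$, put $X_v=X(\alpha)$. Let $U_v$ be its
subtree, $S_v$ the cells of $U_v$, and $I_v$ the variables introduced in $U_v$.
All terms of $U_v$ are in $X_v\cup I_v$, and the members of $I_v$ occur only in
$U_v$. Hence $\partial S_v\subseteq X_v$, and in $T$ we have
\[
\cut(S_v)\le k,\qquad\mbox{where }k=c(2n+2).
\]
Let $N_v$ be the set of all nodes of $T$ if $v$ is the root, $S_v$ if $v$ is a
cell, and $N(S_v)$ otherwise. Then $\delta(N_v)\le k$, and $(I_v,N_v)$ is a part
over $X_v$. We show $\Sum_{X_v}(I_v,N_v)\in\tau(U_v)$ by induction.

For a cell, use (Cell) and (Relax). Otherwise let $v_1,\ldots,v_m$ be the children
of $v$, and let $X'$ belong to the expansion at $v$. The members of $X'-X_{v_j}$
are in neither $I_{v_j}$ nor $\addr(N_{v_j})$. So (Inst) and (Relax) give
\[
\Sum_{X_{v_j}}(I_{v_j},N_{v_j})\Rightarrow_{X'}\Sum_{X'}(I_{v_j},N_{v_j}).
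\]
By Lemma \ref{lem:cuts}, the sets $N_{v_j}$ are disjoint subsets of $N_v$. The
rest $M=N_v-\bigcup_jN_{v_j}$ contains no cell, and $\delta(M)\le(n+1)k$. By Lemmas
\ref{lem:emp} and \ref{lem:join} we reach $\Sum_{X'}(\bigcup_jI_{v_j},N_v)$. Apply
(Hide) to the variables introduced at $v$, and (Drop) to those of them that are
not in $W(N_v)$. The result is $\Sum_{X_v}(I_v,N_v)$.

Every node set used has $w=O(nk)$, so every summary has size $O(n^2k)$. Every
product has at most $n+2$ summaries. Thus some $K=O(cn^4)$ suffices.

At the root we have $V=G$, and the summary is
$\sm{\emptyset,D;\emptyset,\emptyset;R(\vec g)}$. Apply (Done).
$\Box$

\section{Completeness of $\CW$ and Decision Algorithm}

This section combines the previous results.

\begin{Th}[Completeness]\label{th:complete}
Let $L(\vec x)\vdash R(\vec x)$ be a tame entailment in which $R$ is $c$-cohesive.

(1) It is valid iff it is provable in $\CW$.

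(2) Given $c$, its validity is decidable in deterministic time
$2^{2^{\poly(n,c)}}$.
\end{Th}

\Proof
By (Case) and (Weak), the entailment follows from its instances
$(\ne G)\land L(\vec g)\vdash R(\vec g)$, one for each equivalence relation on
$\vec x,\nil$. Take $K$ large enough for Lemmas \ref{lem:incons} and
\ref{lem:key}. We show that validity, goodness of all the instances, and
provability are equivalent.

Assume validity, and let $U$ be an unfolding of $L(\vec g)$. If $U$ is
inconsistent, then $R(\vec g)\in\tau(U)$ by Lemma \ref{lem:incons}. Otherwise $U$
is a derivation, so its cells form a model of $L(\vec g)$. By validity and
tameness this model has a tame derivation of $R(\vec g)$, and Lemma \ref{lem:key}
gives $R(\vec g)\in\tau(U)$. So all the instances are good. Goodness implies
provability by Lemma \ref{lem:good}, and provability implies validity by Theorem
\ref{th:sound}. This proves (1).

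For (2) we decide goodness. Up to renaming, there are $2^{\poly(n,c)}$ instances,
atoms, expansions, and small products. Compute the relations $\Rightarrow_X$ by
saturation. The type of an unfolding depends only on its first expansion and the
types of its immediate subtrees. So the set of all pairs $(\alpha,\tau(U))$ is a
least fixed point. There are $2^{2^{\poly(n,c)}}$ candidate pairs, and each round
examines tuples of at most $n$ pairs. Finally check that every type of
$L(\vec g)$ contains $R(\vec g)$.
$\Box$

\section{Split Loops}

This section characterizes cohesion by a finite pattern.

Call $0,1,\ldots,n$ {\em constants}. A derivation is {\em normal} if no constant
is an address, and every other value in it is an address and has exactly one
component.

\begin{Lemma}\label{lem:normal}
Every derivation can be made normal by changing only its values, without
increasing any $|\partial S|$.
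\end{Lemma}

\Proof
Give all components of nonzero values distinct values greater than $n$. This
creates no pointer between cells. Then process the nonzero values that are not
addresses, in order of the depth of the top nodes of their components. Replace
each by a constant in $1,\ldots,n$ not yet used at its top node. If two values
occur at a common node, both occur at the lower of their top nodes. So the
replacement is injective at every node, and the pure formulas remain true.
$\Box$

A {\em colouring} makes each value red, blue, or grey, with all constants grey.
A cell has the colour of its address. A value in the atom of a node is
{\em flagged} there if it is the address of a cell below that node. The
{\em state} of a node is its atom with colours and flags, up to injective
renaming of non-constant values. The number $Q$ of states is at most
$2^{\poly(n)}$. The flags in a normal derivation satisfy the following.
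\begin{enumerate}
\item[(a)] At a cell, the address is non-constant and is the only flagged value.
\item[(b)] A non-constant value occurring at a predicate node is flagged in no
child if it occurs unflagged in the atom of the node, and in exactly one child
otherwise.
\item[(c)] All non-constant values in the root atom are flagged.
\end{enumerate}

\begin{Lemma}[Gluing]\label{lem:glue}
Take a finite tree of separately given clause instances and cells, with colours
and flags satisfying (a)--(c), such that both ends of each edge give the same
state to its atom. Rename the non-constant values of the nodes apart, and
identify them along the edges. The result is a normal derivation with the given
flags.
\end{Lemma}

\Proof
Gluing along a tree never identifies two values of one node, so the pure formulas
remain true. Each non-constant value $a$ has one component. By (b) and (c), a path
flagged for $a$ descends from the top of this component. It ends at a cell, whose
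address is $a$ by (a). Every node flagged for $a$ is on this path, because by (b)
its parent, if any, is flagged for $a$ or is the top, and has no other such child.
So exactly one cell has address $a$, and the flags are correct.
$\Box$

\begin{Def}\rm
A {\em split loop} of $R$ is a coloured normal derivation $T$ of $R$, with a node
$u$ and a node $v$ below $u$ in the same state, such that the following holds for
the set $C$ of nodes below $u$ but not below $v$. Every cell of $C$ is red or
blue, and both colours occur. No red cell of $C$ stores a blue value, and no blue
cell of $C$ stores a red value.
\end{Def}

By Lemma \ref{lem:glue}, replacing $C$ by $m\ge1$ consecutive copies gives a
coloured normal derivation. We denote it by $T_m$.

\begin{Th}\label{th:loop}
A predicate $R$ is cohesive iff it has no split loop. In that case it is
$c$-cohesive for $c=2^{2^{\poly(n)}}$. Cohesion is decidable in exponential time.
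\end{Th}

\Proof
Given a split loop, let $S$ be the set of red cells in the copies of $C$ in $T_m$.
Each copy contains a path from a red cell to a blue cell, so $\cut(S)\ge m$. A
member of $\partial S$ occurs both inside and outside the copies, and hence in the
atom at their upper or lower border. So $|\partial S|\le2n$, and $R$ is not
cohesive.

Conversely assume that there is no split loop. By Lemma \ref{lem:normal} it
suffices to consider a set $S$ of cells in a normal derivation. Colour the
constants and $\partial S$ grey. Colour the other addresses red if their cell is
in $S$, and blue otherwise. Then no red cell stores a blue value, and no blue cell
stores a red value.

Call the root, the grey cells, and their lowest common ancestors {\em special}.
There are at most $b=2|\partial S|+1$ special nodes. Removing them leaves at most
$nb$ connected pieces. For each piece, at most one special node has its parent in
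the piece.

Fix a piece. For a node $x$ in it, let $\mu(x)$ be the least number of edges
separating the red cells from the blue cells in the part of the piece below $x$.
Let $x_0$ be the top of the piece, and let $x_{i+1}$ be a child of $x_i$ in the
piece with largest $\mu$, as long as there is one. Then
$\mu(x_i)\le n(\mu(x_{i+1})+1)$, and $\mu$ is $0$ at the last node.

Extend the state of $x_i$ by one bit, which says whether a special node lies below
it. Suppose that $x_i$ and $x_j$, with $i<j$, have the same extended state. Then
all cells below $x_i$ but not below $x_j$ are in the piece, so none is grey. They
have a single colour, since there is no split loop. Hence
$\mu(x_i)\le\mu(x_j)+1$.

Starting from $x_0$, repeatedly jump to the last node with the same extended state
and then move down one step. There are at most $2Q$ rounds, so
$\mu(x_0)+1\le(n+2)^{2Q}$. Cutting also all edges at special nodes, we obtain
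\[
\cut(S)\le(2|\partial S|+1)\bigl(n+1+n(n+2)^{2Q}\bigr).
\]

Finally, by Lemma \ref{lem:glue}, split loops are described by trees over an
exponential alphabet of clause instances and cells with colours and flags. A
bottom-up tree automaton checks the local conditions, guesses $v$, and remembers
its state and the colours seen until it guesses $u$. It has size $2^{\poly(n)}$,
and we test it for emptiness.
$\Box$

\section{Necessity of Cohesion}

This section shows that every split loop leads to incompleteness.

\subsection{Labels and Lists}

A label from a finite alphabet is stored in extra fields of a cell, each holding
$\nil$ or the address of the cell itself. We write $t\mapsto_\lambda(\vec u)$ for
a cell with label $\lambda$.

\begin{Def}\rm
A predicate $R'$ is a {\em labelled version} of $R$ if there is an
arity-preserving map of predicate symbols, sending $R'$ to $R$, under which each
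clause of a symbol becomes a clause of its image when the labels are erased.

To form the {\em owned list} of $R$, add a parameter $o$ to all its predicates,
pass it unchanged to all calls, and store it in a new last field of every cell.
Then define
\begin{align*}
\List_R(x)\df{}&(x=\nil\land\emp)\lor{}\\
&\exists x'\vec y\,(x\mapsto(x',\nil,\ldots,\nil)*R(\vec y,x)*\List_R(x')).
\end{align*}

$R$ is {\em garbage-free} if, in each of its derivations, every address is
reachable by pointers from an argument of the root.
\end{Def}

\begin{Lemma}\label{lem:closure}
If $R$ is cohesive, so are its labelled versions and $\List_R$.
\end{Lemma}

\Proof
Erasing labels changes neither $\cut(S)$ nor $\partial S$. For the list, put each
list node on the side of its cell, and the last one on the side of its parent. At
most $|\partial S|$ edges between list nodes cross. An element whose cells are all
on the side of its owner needs no cut. Every other element has its owner in
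$\partial S$, and needs at most $1+c(b+1)$ cuts, where $b$ is the number of its
addresses in $\partial S$. So $\cut(S)\le(2c+2)|\partial S|$.
$\Box$

\subsection{Incompleteness}

\begin{Th}\label{th:nec}
Suppose that $R$ is not cohesive. Then there is a labelled version $R'$ of
$\List_R$ such that no sound proof system with a recursively enumerable set of
theorems proves all valid entailments with a closed antecedent and succedent $R'$.
If $R$ is garbage-free, $R'$ can be taken to be a labelled version of $R$ itself.
\end{Th}

\Proof
Take a split loop $T,u,v,C$. We construct a fixed $R'$, and for each two-counter
machine a closed antecedent that entails $R'$ iff the machine does not halt. This
suffices, since non-halting is not recursively enumerable \cite{Minsky}.

{\em Step 1. Separating the colours.}
The cell of a non-constant grey value is outside $C$. So a grey value flagged at
$u$ occurs flagged in the atom of $v$, and a non-constant grey value unflagged at
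$v$ occurs unflagged in the atom of $u$. Since the states are equal, counting
shows that the two atoms contain the same non-constant grey values $\vec e$, and
that the renaming between the atoms permutes them. Replacing $C$ by a suitable
number of copies, we may assume that it fixes them. Every non-constant grey value
in $C$ is in $\vec e$, since its component leaves $C$.

Regard the non-constant values as variables, and $1,\ldots,n$ as free variables
$\vec k$ passed to all predicates. For $\lambda\in\{0,1\}$, define
$\mathrm{Red}_\lambda(\vec r,\vec r\,',\vec e)$ by one clause. It quantifies the
red values of $C$, lists the red cells of $C$ with label (red,$\lambda$), equates
$\vec r$ with the red values in the atom of $u$, and equates $\vec r\,'$ with the
corresponding values at $v$. Define $\mathrm{Blue}_\lambda$ likewise. In the same
way, $\mathrm{Top}$ lists the cells not below $u$ and equates $\vec y$ with the
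root arguments, and $\mathrm{Bot}$ lists the cells below $v$. These cells have a
blank label. We require that $\vec k,\nil$ are distinct, and add to each cell the
disequalities between its address and $\vec k$.

For $\xi,\eta\in\{0,1\}^m$, let $H(\xi,\eta)$ be
\begin{align*}
&\mathrm{Top}(\vec y,\vec r_0,\vec b_0,\vec e)*\mathrm{Bot}(\vec r_m,\vec b_m,\vec e)*{}\\
&\qquad\mathop{*}\limits_{i=1}^{m}\bigl(\mathrm{Red}_{\xi_i}(\vec r_{i-1},\vec r_i,\vec e)*
\mathrm{Blue}_{\eta_i}(\vec b_{i-1},\vec b_i,\vec e)\bigr),
\end{align*}
with all variables except $\vec y,\vec k$ quantified existentially. After solving
the equations, this formula lists the cells of $T_m$, and each remaining variable
other than $\vec k$ is an address. Its models are therefore exactly the copies of
the model of $T_m$, with the red and blue cells of the $i$th copy of $C$ labelled
by $\xi_i$ and $\eta_i$.

{\em Step 2. The antecedent.}
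Encode counters $i,j$ by $2^i3^j$. The machine becomes a finite set of instructions
\[
(q,at+b)\longrightarrow(q',a't+b')\qquad(t\ge0),
\]
with positive $a,b,a',b'$. For $p=2,3$, an increment is $t+1\to pt+p$, a decrement
is $pt+p\to t+1$, and a successful zero test is $pt+j\to pt+j$ with $0<j<p$. We may
assume that the machine starts and halts with the value $1$.

A {\em trial} is a sequence $(q_i,m_i,m_i')_{1\le i\le l}$ such that $q_1$ is
initial, $q_l$ is final, $m_1=m_l'=1$, and
$(q_i,m_i')\longrightarrow(q_{i+1},m_{i+1})$ for $i<l$. It is {\em correct} if
$m_i=m_i'$ for all $i$. The machine halts iff it has a correct trial. The $i$th
{\em block} of a trial is the pair of words of equal length
\[
\xi^i=1^{m_i}0^{m_i'},\qquad\eta^i=1^{m_i'}0^{m_i}.
\]
In the garbage-free case the antecedent describes
$H(\xi^1\cdots\xi^l,\eta^1\cdots\eta^l)$ for all trials. In the general case it
describes, for all trials, the owned list whose $i$th element is
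$\exists\vec y\,H(\xi^i,\eta^i)$, with blank list cells.

These families have inductive definitions. Call a chain of atoms
$\mathrm{Red}_\lambda$, or of atoms $\mathrm{Blue}_\lambda$, with a fixed
$\lambda$ a {\em segment}. Block $i$ consists of two incoming segments of length
$m_i$ and two outgoing segments of length $m_i'$. For each instruction define a
predicate $\mathrm{Step}$ that builds the outgoing segments of one block and the
incoming segments of the next. Its parameters are their eight end tuples, together
with $\vec e$ and the owner, if any, of both blocks. Its base clause builds
segments of lengths $b,b,b',b'$. Its recursive clause builds initial pieces of
lengths $a,a,a',a'$ and calls $\mathrm{Step}$ on the rest.

For each state $q$, define $\mathrm{Run}_q$. Its parameters are the data of the
outgoing segments of the current block and the variables where the next block is
attached. Its clause for an instruction from $q$ to $q'$ quantifies the remaining
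end tuples of the next block, and calls $\mathrm{Step}$ and $\mathrm{Run}_{q'}$. In
the list case this clause also builds the list cell, $\mathrm{Top}$, and
$\mathrm{Bot}$ of that block. For final $q$, another clause builds outgoing
segments of length $1$ and closes the structure. The antecedent builds the
beginning of the structure, with incoming segments of length $1$, and calls
$\mathrm{Run}_{q_1}$. It is closed, since the only stored values that are not
addresses are those of $\nil$ and $\vec k$.

{\em Step 3. The succedent.}
Let $\mathcal A$ be a finite automaton over $\{0,1\}^2$. There is a labelled
version $R_{\mathcal A}$ of $R$ whose trees of clauses are those of the $T_m$,
labelled by the pairs $(\xi,\eta)$ that $\mathcal A$ accepts. Take one symbol for
each predicate node of $T$ outside $C$, and one for each pair of a predicate node
in $C$ and a transition. Copy the clause of the node, and label its cells
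according to the transition, or by blanks outside $C$. The first copy of $u$ uses
an initial transition. In place of $v$, call a copy of $u$ with a following
transition, or call $v$ if the current transition ends in an accepting state.

{\em Step 4. The garbage-free case.}
Let $\mathcal A$ accept iff $\xi\ne\eta$, and let $R'$ be $R_{\mathcal A}$. The
models of an incorrect trial satisfy $R'$.

Suppose that a model of a correct trial, a copy of $T_m$, satisfies $R'$. Counting
cells shows that its derivation has the tree of clauses of $T_m$. Let $T^*$ be the
most general valuation of this tree, in which terms have equal values only when
the equations and parameter passing force it. Since $T_m$ is an image of $T^*$,
$T^*$ is a derivation of $R$. With labels erased, both the copy of $T_m$ and the
derivation of $R'$ are images of $T^*$. The two maps agree on the root arguments.
They give the same heap, so if they agree on an address they agree on the contents
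of its cell. As $R$ is garbage-free, they agree on all addresses. Hence the
derivation of $R'$ reads the words of the trial. These are equal, a contradiction.

{\em Step 5. The general case.}
Let $\mathcal A$ accept iff $\xi\ne\eta$ and one of the words is letterwise at most
the other. Accepted words have different numbers of $1$s. Let $\mathcal B$ accept
everything. Using two list symbols, define a labelled version $R'$ of $\List_R$
which says that one element satisfies $R_{\mathcal A}$ and the others satisfy
$R_{\mathcal B}$. If $m_i\ne m_i'$, then $\mathcal A$ accepts block $i$. So the
models of an incorrect trial satisfy $R'$.

In any derivation of $R'$, the owner fields determine which cells form each
element. The numbers of its cells labelled (red,$1$) and (blue,$1$) then determine
the numbers of $1$s in the two words read. For a correct trial these numbers are
equal in every element, so its models do not satisfy $R'$.

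In both cases the entailment is valid iff there is no correct trial.
$\Box$

\begin{Cor}
Let $\mathcal C$ be a class of predicates closed under labelled versions and owned
lists, or a class of garbage-free predicates closed under labelled versions. For
entailments with closed antecedents and succedents in $\mathcal C$, the following
are equivalent.

(1) Every member of $\mathcal C$ is cohesive.

(2) $\CW$ is complete.

(3) Some sound proof system with a recursively enumerable set of theorems is
complete.

(4) Validity is decidable.
\end{Cor}

\Proof
By Theorems \ref{th:complete} and \ref{th:loop}, (1) implies (2) and (4). Clearly
(2) implies (3). If (1) fails, the reduction in Theorem \ref{th:nec} refutes (3)
and (4).
$\Box$

By Lemma \ref{lem:closure}, the class of all cohesive predicates is closed under
both operations. It is therefore the largest such class with these properties.

\section{Complexity}

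This section shows that the bounds of our algorithm are optimal. For polynomial
$c$, Theorem \ref{th:complete} gives 2EXPTIME. This matches the 2EXPTIME-hardness
of entailment for progressing, connected, and established definitions
\cite{EIPhard}, which satisfy Proposition \ref{prop:local}. The next lower bound
follows the plan of \cite{EIPhard}, in which the antecedent generates candidate
computations and the succedent finds errors.

\begin{Th}\label{th:4exp}
Validity of tame entailments with cohesive succedents is 4EXPTIME-complete. The
lower bound holds for closed antecedents.
\end{Th}

\Proof
For the upper bound, use Theorem \ref{th:complete} with the constant of Theorem
\ref{th:loop}.

By \cite{CKS}, 4EXPTIME equals alternating triple-exponential space. Take an
alternating machine that uses $2^\ell$ tape positions on the given input, where
$\ell=2^{2^p}$ and $p$ is polynomial in the input length. Assume that all
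computations halt, and that each non-halting configuration has two successors. The
symbol at a position of successor $i$ is $f_i(\gamma)$, where $\gamma$ is the triple
of symbols around that position. Symbols include the state at the head position.
We use labelled cells with two pointer fields, where lists use the first field.

A number $d\le2^p$ is represented by $p+1$ parameters, each $\nil$ or a fixed
non-nil value. Decrementing needs one clause for each position of the lowest
nonzero bit. Given a finite automaton on pairs of bits, define
$C_{q,q'}(d;z,z',w,w')$ to describe two list segments of $2^d$ bit cells, from $z$
to $z'$ and from $w$ to $w'$, that lead the automaton from $q$ to $q'$. For $d=0$
it has two cells, and otherwise it calls itself twice with $d-1$. This gives
polynomial-size predicates $\mathrm{Eq}$ and $\mathrm{NotSucc}$ on two
$\ell$-bit numbers, saying that they are equal, and that the second is not the
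first plus one. Similarly we define single segments holding $0^\ell$, $1^\ell$, or
an arbitrary $\ell$-bit number.

An {\em entry} is a cell labelled by a triple, followed by an $\ell$-bit number. A
{\em row} is a list of entries followed by a branch cell, whose $i$th field is
$\nil$ or points to successor row $i$. The antecedent describes the finite trees of
rows with root $x$ that satisfy the following.
\begin{itemize}
\item In each row the first number is $0^\ell$ and the last is $1^\ell$. Adjacent
triples overlap correctly, with end markers at both ends.
\item The top row spells the initial configuration, padded with blanks.
\item Each row spells exactly one state, which is not rejecting. It has zero, one,
or two successor rows, as this state is accepting, existential, or universal.
\end{itemize}
Apart from the numbers, these conditions need polynomially many control states. So
the antecedent has polynomial size, and it is closed.

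Let $\mathrm{Tree}$ describe arbitrary labelled binary trees, and let
$\mathrm{Ctx}(x,y)$ describe such trees with a hole at $y$, both possibly empty.
Let $\mathrm{Ctx}_i$ require in addition that the path to the hole contains exactly
one branch cell and leaves it by field $i$. The succedent has the following
disjuncts, with all variables except $x$ quantified existentially:
\begin{align*}
&\mathrm{Ctx}(x,z)*\mathrm{NotSucc}(z,z',w,w')*z'\mapsto_\gamma(w,\nil)*\mathrm{Tree}(w'),\\
&\mathrm{Ctx}(x,y)*y\mapsto_\gamma(z,\nil)*\mathrm{Eq}(z,z',w,w')*{}\\
&\qquad\mathrm{Ctx}_i(z',y')*y'\mapsto_{\gamma'}(w,\nil)*\mathrm{Tree}(w').
\end{align*}
The first is taken for all $\gamma$, and the second whenever the middle symbol of
$\gamma'$ is not $f_i(\gamma)$.

The first kind fails exactly when every row is numbered $0,1,\ldots,2^\ell-1$. In
that case the second kind fails exactly when every successor row is correct. So the
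countermodels are the accepting computation trees, and the entailment is valid iff
the machine rejects. The class 4EXPTIME is closed under complement.

Finally, $\mathrm{Tree}$, $\mathrm{Ctx}$, and $\mathrm{Ctx}_i$ are cohesive by
Proposition \ref{prop:local}. The predicates $\mathrm{Eq}$ and $\mathrm{NotSucc}$
are $2\ell$-cohesive, since their models have $2\ell$ cells. Cutting the edges at
the root and adding these bounds shows that the succedent is cohesive.
$\Box$

\section{Conclusion}

The system $\CW$ is sound for all inductive definitions and complete for tame
entailments with cohesive succedents. Cohesion is decidable, and for classes closed
under labels and owned lists it is exactly the condition under which a complete
proof system exists for closed antecedents.

Two questions are left open. We have not classified the predicates with garbage
whose own labelled versions, without the list construction, have a decidable
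entailment problem. Also, tameness is only a sufficient condition, and we do not
know the exact condition when both sides have dangling pointers.

\begin{thebibliography}{99}
\bibitem{AY} R. Alur and M. Yannakakis. Model checking of message sequence charts.
CONCUR 1999.
\bibitem{AGHKO} T. Antonopoulos, N. Gorogiannis, C. Haase, M. Kanovich, and
J. Ouaknine. Foundations for decision problems in separation logic with general
inductive predicates. FoSSaCS 2014.
\bibitem{BPPS} T. Bozec, N. Peltier, Q. Petitjean, and M. Sighireanu. What is
decidable in separation logic beyond progress, connectivity and establishment?
IJCAR 2024.
\bibitem{BDP} J. Brotherston, D. Distefano, and R. L. Petersen. Automated cyclic
entailment proofs in separation logic. CADE 2011.
\bibitem{CKS} A. Chandra, D. Kozen, and L. Stockmeyer. Alternation. J. ACM 28, 1981.
\bibitem{CIZ} M. Chimes, R. Iosif, and F. Zuleger. Tree-verifiable graph grammars.
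arXiv:2402.17015, 2024.
\bibitem{Cour} B. Courcelle. The monadic second-order logic of graphs V: On closing
the gap between definability and recognizability. Theoret. Comput. Sci. 80, 1991.
\bibitem{EIPhard} M. Echenim, R. Iosif, and N. Peltier. Entailment checking in
separation logic with inductive definitions is 2-EXPTIME hard. LPAR 2020.
\bibitem{EIPrestr} M. Echenim, R. Iosif, and N. Peltier. Decidable entailments in
separation logic with inductive definitions: Beyond establishment. CSL 2021.
\bibitem{EIPsafe} M. Echenim, R. Iosif, and N. Peltier. Unifying decidable
entailments in separation logic with inductive definitions. CADE 2021.
\bibitem{EIPundec} M. Echenim, R. Iosif, and N. Peltier. Entailment is undecidable
for symbolic heap separation logic formul{\ae} with non-established inductive
rules. Inform. Process. Lett. 173, 2022.
\bibitem{EP} M. Echenim and N. Peltier. A proof procedure for separation logic with
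inductive definitions and theory reasoning. arXiv:2201.13227, 2022.
\bibitem{IRS} R. Iosif, A. Rogalewicz, and J. \v{S}im\'a\v{c}ek. The tree width of
separation logic with recursive definitions. CADE 2013.
\bibitem{MPZ} C. Matheja, J. Pagel, and F. Zuleger. A decision procedure for guarded
separation logic. ACM Trans. Comput. Log. 24, 2023.
\bibitem{Minsky} M. Minsky. Computation: Finite and Infinite Machines.
Prentice-Hall, 1967.
\bibitem{Och} E. Ochma\'nski. Regular behaviour of concurrent systems.
Bull. EATCS 27, 1985.
\bibitem{Reynolds} J. C. Reynolds. Separation logic: A logic for shared mutable data
structures. LICS 2002.
\bibitem{TNK} M. Tatsuta, K. Nakazawa, and D. Kimura. Completeness of cyclic proofs
for symbolic heaps. arXiv preprint, April 2018. Conference version in APLAS 2019.
\end{thebibliography}

\end{document}
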